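\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{rem}[subsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\mc}{\mathcal}
\newcommand{\X}{{\mc X}}
\newcommand{\Y}{{\mc Y}}
\newcommand{\D}{{\mc D}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\perf}{{\mathrm{perf}}}
\DeclareMathOperator{\Perv}{Perv}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Reconstruction of varieties and stacks from perverse sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

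\begin{abstract}
We prove that a normal variety of dimension at least two is determined, up to perfection, by its abelian category of perverse sheaves, provided that it has maximal Albanese dimension or is a proper complex variety of positive geometric genus. For Artin stacks we recover the Zariski structure sheaf from the perverse sheaves and their supports, over any algebraically closed field.
\end{abstract}

\maketitle

\section{Introduction}

Laszlo and Olsson \cite{LO} attach to an Artin stack $\X$ an abelian category $\Perv(\X)$ of perverse sheaves, extending the construction of \cite{BBD}, and describe its simple objects in terms of the geometry of $\X$. In this paper we go in the opposite direction and recover the geometry from the category. For coherent sheaves this is done by the theorems of Gabriel \cite{Gab} and of Bondal and Orlov \cite{BO}. For perverse sheaves there are two new difficulties. There are simple objects with any given irreducible support, so the points are not readily visible. And the morphisms are linear over the coefficient field, so neither the ground field nor the functions are readily visible.

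Perverse sheaves are insensitive to universal homeomorphisms and to automorphisms of the ground field. The most one can hope to recover from a variety $X$ is therefore its perfection $X^\perf$ as an abstract scheme. (In characteristic $0$ we set $X^\perf=X$.)

We say that a variety $Z$ of dimension $d$ \emph{has interior cohomology} if the map $H^d_c(Z^\circ)\to H^d(Z^\circ)$ is nonzero for every dense open $Z^\circ\subset Z$. The map for a smaller open set factors through the map for a larger one, so this is a birational property. It holds for a smooth projective surface with $b_2>\rho$. It also holds for a smooth projective complex variety with $p_g>0$: a nonzero holomorphic $d$--form and its conjugate vanish in the cohomology of every proper closed subset, hence lift to $H^d_c(Z^\circ)$, and they pair nontrivially.

\begin{thm}\label{main}
Let $X$ and $Y$ be normal varieties over algebraically closed fields $k$ and $k'$, with $\dim X\geq 2$. Assume one of the following:
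\begin{enumerate}
\item[(a)] $X$ admits a morphism to a semiabelian variety which is generically finite onto its image;
\item[(b)] $k$ is uncountable, and $X$ is proper and has interior cohomology.
\end{enumerate}
Then for every equivalence $\Phi:\Perv(X)\to\Perv(Y)$ there is an isomorphism of schemes $h:X^\perf\to Y^\perf$, identifying $k$ with $k'$, such that $\supp\Phi(P)=h(\supp P)$ for all $P$. It is unique up to a power of Frobenius.
\end{thm}

Thus complex K3 surfaces, Calabi--Yau manifolds of dimension at least two, and smooth complex hypersurfaces of degree $>N$ in $\PP^N$ with $N\geq3$ are determined by their perverse sheaves. In case (a) much remains true if one forgets the $t$--structure.

\begin{thm}\label{derived}
Let $X$ and $Y$ be normal varieties with $\dim X\geq2$, let $\alpha:X\to G$ be a morphism to a semiabelian variety, and suppose that $\D^b_c(X)$ and $\D^b_c(Y)$ are equivalent triangulated categories.

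\noindent{\rm (i)} If $\alpha$ is quasi--finite, then $X^\perf\simeq Y^\perf$.

\noindent{\rm (ii)} If $\alpha$ is generically finite onto its image and $\dim Y\leq\dim X$, then the function fields of $X$ and $Y$ have isomorphic perfect closures.
\end{thm}

In particular abelian varieties of dimension at least two have no constructible analogue of the partners found by Mukai \cite{Muk}. Statement (i) also applies to every sufficiently small Zariski neighborhood of a point in a normal variety of dimension at least two, since such a neighborhood embeds in a torus.

Both theorems rest on a statement about stacks. We write $\X^\perf_{\mathrm{Zar}}$ for the space $|\X|$ equipped with the sheaf of rings $\mc V\mapsto\Gamma(\mc V,\mc O)^\perf$. When $\X$ is integral, its \emph{function field} is the union of the rings $\Gamma(\mc V,\mc O)$ over all nonempty open substacks $\mc V$.

\begin{thm}\label{stacks}
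Let $\X$ and $\Y$ be normal irreducible Artin stacks of finite type over algebraically closed fields $k$ and $k'$, with connected generic stabilizers. Assume that the function field of $\X$ has transcendence degree at least $2$ over $k$. Let $\Phi:\Perv(\X)\to\Perv(\Y)$ be an equivalence which preserves supports, in the sense that
$$
\supp P\subset\supp Q\iff\supp\Phi(P)\subset\supp\Phi(Q).
$$
Then there is an isomorphism of ringed spaces $h:\X^\perf_{\mathrm{Zar}}\to\Y^\perf_{\mathrm{Zar}}$, identifying $k$ with $k'$, such that $\supp\Phi(P)=h(\supp P)$ for all $P$. It is unique up to a power of Frobenius.
\end{thm}

The closest earlier work is that of Koll\'ar, Lieblich, Olsson, and Sawin \cite{KLOS}. They show that a normal proper variety of dimension at least two over an uncountable algebraically closed field of characteristic $0$ is determined by its Zariski topological space, and hence by its category of constructible abelian \'etale sheaves. For two such varieties \ref{stacks} follows from their work, and what is new in \ref{main} and \ref{derived} is the recognition of supports. Over $\overline{\mathbb F}_p$ the topological space is not enough: the planes $\PP^2_{\overline{\mathbb F}_p}$ are homeomorphic for all $p$ \cite{WK}. Theorem \ref{stacks} holds there as well, and it gives an $\ell$--adic form of their theorem on constructible sheaves with no properness assumption and over any algebraically closed field (\ref{constructible}).

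The idea of reconstructing a function field from its one--dimensional subfields comes from the birational anabelian geometry of Bogomolov and Tschinkel \cite{BT} and Pop \cite{Pop}. Topaz \cite{Top} uses it with cohomology in place of Galois groups, together with a Hodge structure. Our argument uses only the vector spaces $H^1$ and their restriction maps. It needs no lattice, cup product, or Galois action.

\begin{rem}
Some hypothesis such as (a) or (b) is necessary. In characteristic $p$ the Fourier transform \cite{Lau} identifies the perverse sheaves on the total spaces of $\mc O(1)$ and $\mc O(-1)$ over $\PP^1$, and only the second surface has nonconstant functions. We do not settle the case of general proper varieties, for example $\PP^2$. The assumption on the dimension is also necessary, because homeomorphic complex curves have equivalent categories of perverse sheaves. Finally, in \ref{stacks} one cannot expect to recover the stack itself, since $\X$ and $\X\times B\mathbb G_m$ have the same perverse sheaves.
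\end{rem}

In what follows $k$ and $k'$ are algebraically closed, $\ell$ is a prime invertible in both, and the coefficient field is $\Lambda=\overline\Q_\ell$. We trivialize Tate twists. All equivalences are $\Lambda$--linear. A variety is an integral separated scheme of finite type, a subvariety is an integral locally closed subscheme, and points of varieties are closed points unless we say otherwise. We write $\D(X)$ for $\D^b_c(X,\Lambda)$, $\Hom^*(A,B)$ for $\bigoplus_i\Hom(A,B[i])$, $\Lambda_Z$ for the extension by zero of the constant sheaf on a locally closed set $Z$, and $\delta_x$ for the skyscraper $\Lambda_{\{x\}}$.

\section{Classes of degree one}

We begin by recalling some standard facts. If $K$ is the function field of a variety $X$, put $H^1(K)=\varinjlim H^1(U)$, the limit being over the dense open subsets of $X$. When $U$ is smooth, $H^1(U)$ is the space of continuous homomorphisms $\pi_1(U)\to\Lambda$, and it injects into $H^1(K)$. Restriction to the inertia group of a prime divisor $D$ on a normal model gives a residue map $\res_D:H^1(K)\to\Lambda$. By the Gysin sequence, a class extends to a smooth model if and only if its residues along the prime divisors of that model vanish.

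Kummer theory gives a homomorphism
$$
\kappa:K^\times/k^\times\to H^1(K),\qquad \res_D\kappa(f)=v_D(f).
$$
It is injective, since a nonconstant function has a zero on a normal proper model. It extends uniquely to an injective homomorphism on $(K^\perf)^\times/k^\times$. For $K=k(t)$ the residues identify $H^1(K)$ with the space of $\Lambda$--divisors of degree zero on $\PP^1$.

On a smooth projective model $W$, put $R(a)=\sum_D\res_D(a)D$. The Gysin sequence shows that the class of $R(a)$ in $H^2(W)$ is zero. If $\nu:C\to W$ is a morphism from a smooth projective curve whose image meets an open set on which $a$ is defined, then $R(\nu^*a)=\nu^*R(a)$. Indeed, if the $t_D$ are local equations near a point of $W$, then $a-\sum\res_D(a)\kappa(t_D)$ extends over that point.

The use of the Picard variety in the next proof follows Totaro's treatment of disjoint divisors \cite{Tot}.

\begin{lem}\label{pencil}
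Let $V$ be a smooth variety, and let $a\in H^1(V)$ have a nonzero residue along some prime divisor of some normal model. Then there are a dense open $V_0\subset V$ and a nonconstant regular function $g$ on $V_0$ which is constant on every subvariety $Z\subset V_0$ with $a|_Z=0$.
\end{lem}

\begin{proof}
It suffices to consider curves $Z$. By \cite[4.1]{dJ} there are a smooth projective variety $W$, dense open subsets $W_0\subset W$ and $V_0\subset V$, and a finite flat surjection $\pi:W_0\to V_0$. The class $\pi^*a$ is still ramified at some valuation, so it does not come from $H^1(W)$. Hence $R=R(\pi^*a)$ is nonzero. Since $\mathrm{NS}(W)\otimes\Lambda$ injects into $H^2(W)$, we can write $R=\sum\lambda_iR_i$, where the $\lambda_i\in\Lambda$ are linearly independent over $\Q$ and the $R_i$ are nonzero integral divisors, supported outside $W_0$ and algebraically equivalent to zero.

Let $Z\subset V_0$ be a curve with $a|_Z=0$, and let $\nu:C\to W$ be the normalization of the closure of a component of $\pi^{-1}(Z)$. Then $\nu^*R=0$, and therefore $\nu^*R_1=0$ as a divisor. We claim that some nonconstant rational function $u$ on $W$ is constant on all the curves $\nu(C)$, at least on those meeting a fixed dense open set.

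If $mR_1=\dv(u)$ for some $m>0$, this $u$ will do. Otherwise let $B$ be the identity component of the closure of the subgroup generated by $\mc O(R_1)$ in the Picard variety of $W$. It is a nonzero abelian variety, and every $\nu^*$ kills it. By duality, the nonconstant morphism $W\to\mathrm{Alb}(W)\to B^\vee$ contracts every $\nu(C)$. Composing it with a nonconstant function on its image gives $u$.

Shrink $V_0$ so that $u$ is regular on $W_0$ and the claim applies to all curves meeting $W_0$. The roots of the characteristic polynomial of $u$ over $V_0$ then take only finitely many values along $Z$, so its coefficients are constant on $Z$. One of the coefficients is nonconstant on $V_0$, and we take it for $g$.
\end{proof}

Let $F\subset K$ be a subfield of transcendence degree one over $k$ which is algebraically closed in $K$, and let $C$ be its smooth projective curve. The generic fiber of $X\dashrightarrow C$ is geometrically irreducible. Hence on every sufficiently small dense open $U\subset X$ we have a morphism $q:U\to C$ whose nonempty fibers are irreducible of codimension one.

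\begin{lem}\label{leray}
The map $H^1(F)\to H^1(K)$ is injective. A class is in its image if and only if, for some such $U$, it is defined on $U$ and vanishes on all the fibers of $q$.
\end{lem}

\begin{proof}
Over a dense open $C^\circ\subset q(U)$ the sheaves $R^iq_*\Lambda$ are lisse and their formation commutes with base change \cite[1.9]{Del}. Both assertions now follow from the exact sequence
$$
0\to H^1(C^\circ)\to H^1(q^{-1}C^\circ)\to H^0(C^\circ,R^1q_*\Lambda).\qedhere
$$
\end{proof}

\section{Reconstruction of the function field}

In this section $X/k$ and $Y/k'$ are smooth varieties of dimension at least two, with function fields $K$ and $K'$, and $p$ is the characteristic exponent of $k'$. We suppose given a homeomorphism $h:X\to Y$ and, for every subvariety $Z\subset X$, a linear isomorphism
$$
\theta:H^1(Z)\to H^1(hZ),
$$
these isomorphisms being compatible with restriction. They induce an isomorphism $\theta:H^1(K)\to H^1(K')$. For every prime divisor $D\subset X$ we have
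\begin{equation}\label{kernels}
\ker(\res_D)=\ker(\res_{hD}\circ\,\theta),
\end{equation}
since both sides consist of the classes defined on an open set meeting $D$. Note that an element of $K'^{\perf}$ defines a $k'$--valued function on a dense open subset of $Y$, and is determined by that function.

\begin{thm}\label{field}
There are an isomorphism of fields $K^\perf\to K'^{\perf}$, written $f\mapsto f'$, which restricts to an isomorphism $\sigma:k\to k'$, and a scalar $r\in\Lambda^\times$, such that for every $f\in K^\times$:
\begin{enumerate}
\item[(i)] $f'\circ h=\sigma\circ f$ on the points of a dense open subset of $X$;
\item[(ii)] $\theta\kappa(f)=r\,\kappa(f')$.
\end{enumerate}
An isomorphism satisfying {\rm (i)} is unique up to a power of Frobenius.
\end{thm}

We may assume that $X$ is open in a normal projective variety $\overline X$. Call a nonconstant $f\in K$ \emph{good} if $k(f)$ is algebraically closed in $K$ and if for every $t\in\PP^1(k)$ some prime divisor of $X$ is mapped to $t$ by $f$.

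\begin{lem}\label{good}
Every element of $K^\times$ is a quotient of two good elements.
\end{lem}

\begin{proof}
Write the element as $s_1/s_2$, where $s_1,s_2$ are sections of $\mc O_{\overline X}(m)$ and $\mc O(1)$ is very ample. Multiplying both by a further section, we may assume that $m\geq2$ and that both vanish at a chosen point $x\in X$. The sections of $\mc O(m)$ vanishing at $x$ define an immersion of $\overline X-\{x\}$. As $\dim X\geq2$, Bertini's theorem \cite[6.3]{Jou} provides such a section $s$, proportional to neither $s_i$, whose divisor is prime. We check that $f=s_i/s$ is good.

For each $t\in k$ the section $s_i-ts$ vanishes along a prime divisor through $x$. This divisor is not $\dv(s)$, so $f$ maps it to $t$. The divisor $\dv(s)$ passes through $x$ and is mapped to $\infty$.

Let $C$ be the curve of the algebraic closure of $k(f)$ in $K$. Every point of $C$ is the image of a prime divisor of $\overline X$, as one sees from a function on $C$ whose only pole is that point. The polar divisor of $f$ is prime, so $C\to\PP^1$ has a single point over $\infty$ and is unramified there. It therefore has degree one.
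\end{proof}

\begin{lem}\label{onepencil}
Let $f$ be good. There are $g\in K'$, a bijection $\beta:k\to k'$, and $r\in\Lambda^\times$ such that $g\circ h=\beta\circ f$ on a dense open subset of $X$ and
\begin{equation}\label{linear}
\theta\kappa(f-t)=r\,\kappa(g-\beta(t))\qquad\text{for all }t\in k.
\end{equation}
\end{lem}

\begin{proof}
Put $F=k(f)$. The function $f$ has a zero on $X$, so by \eqref{kernels} we can apply \ref{pencil} to $a=\theta\kappa(f)$. We obtain an open set $V_0$ and a function $g_0$. Let $F'$ be the algebraic closure of $k'(g_0)$ in $K'$, and let $C'$ be its curve. Choose a dense open $U\subset X$, with $hU\subset V_0$ and $f$ invertible on $U$, so small that the nonempty fibers of $f:U\to\PP^1$ and of $q:hU\to C'$ are irreducible of codimension one.

The class $\kappa(f)$ vanishes on each fiber $U_t$ of $f$. Hence $a$ vanishes on $h(U_t)$, and $g_0$ and $q$ are constant there. Since $h(U_t)$ is closed of codimension one in $hU$, it is a whole fiber of $q$. So $h$ matches the fibers of $f$ with those of $q$, and \ref{leray} gives $\theta H^1(F)=H^1(F')$.

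For $t\in\PP^1(k)$ choose a prime divisor $D_t\subset X$ mapped to $t$, taking the closure of $U_t$ when $t\in f(U)$. On $H^1(F)$ the form $\res_{D_t}$ is a nonzero multiple of $\res_t$. By \eqref{kernels} the form $\res_{hD_t}$ is nonzero on $H^1(F')$. Therefore $hD_t$ is mapped to a point $\beta(t)\in C'$, and
$$
\res_{\beta(t)}\circ\,\theta=r_t\res_t\quad\text{on }H^1(F),\qquad r_t\in\Lambda^\times.
$$
We have $q\circ h=\beta\circ f$ on $U$. The forms $\res_t$ are pairwise non--proportional, so $\beta$ is injective.

A class in $H^1(C')$ corresponds to a class in $H^1(F)$ with no residues, and is therefore zero. Thus $C'\simeq\PP^1$. If a point $s\in C'$ were not in the image of $\beta$, a nonzero class ramified only at $s$ and $\beta(\infty)$ would correspond to a class in $H^1(F)$ with exactly one nonzero residue. This is impossible, so $\beta$ is bijective.

Let $g$ be a coordinate on $C'$ with its pole at $\beta(\infty)$. The class $\theta\kappa(f-t)$ has residue $r_t$ at $\beta(t)$, residue $-r_\infty$ at $\infty$, and no other residue. Hence $r_t=r_\infty$, and \eqref{linear} holds with $r=r_\infty$.
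\end{proof}

From now on we allow $g$ to lie in $K'^{\perf}$. The conclusion of \ref{onepencil} is unchanged if we replace $(g,\beta,r)$ by $(ag+b,a\beta+b,r)$ with $a\neq0$, or by $(g^e,\beta^e,r/e)$ with $e\in p^\Z$. We use the first operation to arrange that $\beta(0)=0$ and $\beta(1)=1$.

\begin{lem}\label{twopencils}
Let $f_1,f_2$ be good and algebraically independent, with associated triples $(g_i,\beta_i,r_i)$. Then $r_2/r_1\in p^\Z$. If $r_1=r_2$, then $\beta_1=\beta_2$, and this map is an isomorphism of fields.
\end{lem}

\begin{proof}
Choose a dense open $U\subset X$ such that $f_i$ is regular on $U$, $g_i$ is regular on $hU$, and $g_i\circ h=\beta_i\circ f_i$ on $U$. The image of $(f_1,f_2):U\to\A^2$ contains a dense open set. So for all but finitely many affine bijections $\gamma(t)=at+b$ of $k$, there is a curve $C\subset U$ on which $f_1$ is nonconstant and $f_2=\gamma(f_1)$. The functions $g_1$ and $g_2$ are nonconstant on $hC$.

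For every $t\in k$ we have $\kappa(f_2-\gamma(t))=\kappa(f_1-t)$ on a dense open subset of $C$. The identity \eqref{linear} for $f_i$ and $t$ holds in $H^1$ of the smooth variety $h(U-f_i^{-1}(t))$, so we can restrict it. In $H^1(k'(hC))$ we get
\begin{equation}\label{oncurve}
r_2\,\kappa\big(g_2-\beta_2\gamma(t)\big)=r_1\,\kappa\big(g_1-\beta_1(t)\big)\qquad\text{for all }t\in k.
\end{equation}
On the smooth projective model of $hC$ write $g_i=u_i^{e_i}$, where $e_i\in p^\Z$ and $u_i$ is a separable map to $\PP^1$. For general $s$, all zeros of $g_i-s$ have order $e_i$. Take $t$ general, so that no zero of $g_1-\beta_1(t)$ is a pole of $g_2$. The residue of \eqref{oncurve} at such a zero gives $r_2e_2=r_1e_1$. This proves the first assertion.

Suppose $r_1=r_2$. Since $\kappa$ is injective, \eqref{oncurve} gives
$$
g_2-\beta_2\gamma(t)=c_t\big(g_1-\beta_1(t)\big)\quad\text{on }hC,\qquad c_t\in k'^{\times}.
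$$
As $g_1$ is nonconstant, $c_t$ does not depend on $t$. It follows that $\beta_2\gamma\beta_1^{-1}$ is an affine bijection of $k'$ for all but finitely many $\gamma$. Every affine bijection of $k$ has the form $\gamma_1^{-1}\gamma_2$ with $\gamma_1,\gamma_2$ outside this finite set. Therefore $\beta_1\gamma\beta_1^{-1}$ is affine for every $\gamma$.

For $\gamma(t)=at$ this conjugate fixes $0$, so $\beta_1(at)=\beta_1(a)\beta_1(t)$. For $\gamma(t)=t+b$ with $b\neq0$ it has no fixed point, so it is a translation and $\beta_1(t+b)=\beta_1(t)+\beta_1(b)$. Thus $\beta_1$ is an isomorphism of fields. Finally $\beta_2\beta_1^{-1}=(\beta_2\gamma\beta_1^{-1})(\beta_1\gamma^{-1}\beta_1^{-1})$ is affine and fixes $0$ and $1$, so it is the identity.
\end{proof}

\begin{proof}[Proof of \ref{field}]
Fix a good element $f_1$, and put $\sigma=\beta_1$ and $r=r_1$. A good element either lies in $k(f_1)$ or is algebraically independent of $f_1$. By \ref{good} the second case occurs, so $\sigma$ is an isomorphism of fields by \ref{twopencils}.

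The elements $f\in K$ for which some $f'\in K'^{\perf}$ satisfies (i) form a subfield, on which $f\mapsto f'$ is a homomorphism. This subfield contains $k(f_1)$, and (ii) holds on $k(f_1)^\times$ by \eqref{linear}. For any other good element $f_2$, we can arrange that $r_2=r$ by \ref{twopencils}. Then $\beta_2=\sigma$, so (i) and (ii) hold with $f_2'=g_2$. By \ref{good} they hold for all $f\in K^\times$.

After composition with a power of Frobenius, our embedding takes $K$ into $K'$. By (i) the corresponding dominant rational map from $Y$ to $X$ is injective on the points of a dense open set. It is therefore generically finite and purely inseparable, and we obtain $K^\perf\simeq K'^{\perf}$.

Two isomorphisms satisfying (i) differ by an automorphism $\tau$ of $K^\perf$ such that $\tau(f)=\rho\circ f$ generically, for an automorphism $\rho$ of $k$. Take $f$ nonconstant. The image of $(f,\tau f)$ is then a constructible subset of $\A^2$ which is the graph of $\rho$ over a cofinite set. Its closure is a curve with two generically injective projections. So $\rho(t)=M(t^e)$ for almost all $t$, with $M\in\mathrm{PGL}_2(k)$ and $e\in p^\Z$. Since $\rho$ is additive and multiplicative, $M$ is the identity. Hence $\tau(f)=f^e$ for all $f$.
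\end{proof}

\section{Punctual equivalences}

Let $X/k$ and $Y/k'$ be varieties and let $\Phi:\D(X)\to\D(Y)$ be an equivalence of triangulated categories. Recall Beilinson's theorem \cite[1.3]{Bei} that $\D(X)$ is the bounded derived category of $\Perv(X)$. It shows that every equivalence $\Perv(X)\to\Perv(Y)$ extends to such a $\Phi$.

\begin{defn}
Let $U\subset X$ be a dense open set. We say that $\Phi$ is \emph{punctual over $U$} if, for every point $y\in Y$, the object $\Phi^{-1}(\delta_y)$ either vanishes on $U$ or is a shift of a skyscraper.
\end{defn}

Suppose that this holds and let $x\in U$. The object $\Phi(\delta_x)$ has a nonzero stalk at some $y$. Then $\Hom^*(\delta_x,\Phi^{-1}\delta_y)\neq0$, so $\Phi^{-1}\delta_y$ is a shift of $\delta_x$. We thus get an injective map $h$ on the points of $U$, and integers $n_x$, with
$$
\Phi(\delta_x)\simeq\delta_{h(x)}[n_x].
$$
Moreover $\Phi^{-1}(\delta_y)$ vanishes on $U$ if $y\notin h(U)$. The stalk of $A\in\D(X)$ at $x$ is dual to $\Hom^*(A,\delta_x)$, and its costalk is $\Hom^*(\delta_x,A)$. So the stalk and costalk of $\Phi(A)$ at $h(x)$ are those of $A[n_x]$ at $x$. We write $s(A)$ and $c(A)$ for the sets of points at which the stalk and the costalk of $A$ are nonzero.

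\begin{prop}\label{punctual}
Assume that $\Phi$ is punctual over $U$, and put $S=h(U)$.

\noindent{\rm (i)} We have $s(A)\subset U$ if and only if $s(\Phi A)\subset S$, and then $s(\Phi A)=h(s(A))$.

\noindent{\rm (ii)} The set $S$ is constructible and $h:U\to S$ is a homeomorphism.

\noindent{\rm (iii)} The integer $n_x$ does not depend on $x$.
\end{prop}

\begin{proof}
(i) If $s(A)\subset U$, then $A$ has no nonzero map to an object vanishing on $U$. Hence $s(\Phi A)=h(s(A))$. Conversely suppose that $s(\Phi A)\subset S$, and let $B$ be the cone of $j_!j^*A\to A$, where $j:U\hookrightarrow X$. The stalks of $\Phi(B)$ vanish outside $S$ by the case just treated, and they vanish on $S$ because $B|_U=0$. So $B=0$.

(ii) The sets $s(A)$ are exactly the constructible sets. By (i), $S$ is constructible and $h$ matches the constructible subsets of $U$ and $S$. Now a constructible set $T\subset S$ is closed in $S$ if and only if $c(B)\cap S\subset T$ for every $B$ with $s(B)\subset T$. The condition is clearly necessary. For the converse, let $y\in S$ lie in $\overline T-T$, and choose a smooth curve $C\subset T$ whose closure contains $y$. Then $y\in c(\Lambda_C)$. The same criterion holds in $U$, and $\Phi$ matches the two criteria.

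(iii) The stalk of $\Phi(\Lambda_U)$ at $h(x)$ is $\Lambda[n_x]$, so $n_x$ has a constant value $n$ on a dense open subset of $U$. Given $x\in U$, choose a smooth curve $C$ in that open set with $x\in\overline C-C$. After shrinking $C$, the curve $hC$ is smooth and $\Phi(\Lambda_C)=j_!L[n]$, where $j:hC\hookrightarrow Y$ and $L$ is lisse of rank one. The costalk of $j_!L$ at a point $y\notin hC$ is $(Rj_*L)_y[-1]$. It is concentrated in degrees $1$ and $2$, with the same dimension in both. This applies also to the costalk of $\Lambda_C$ at $x$, which is nonzero. Comparing the two gives $n_x=n$.
\end{proof}

\begin{cor}\label{everywhere}
If $\Phi$ is punctual over $X$, then $h:X\to Y$ is a homeomorphism, and a shift of $\Phi$ restricts to an equivalence $\Perv(X)\to\Perv(Y)$ with $\supp\Phi(P)=h(\supp P)$.
\end{cor}

\begin{proof}
No $\Phi^{-1}(\delta_y)$ is zero, so $S=Y$. After a shift, $\Phi$ preserves stalks and costalks with their gradings. Perversity is a condition on the dimensions of the loci where these are nonzero in each degree, and $h$ preserves dimension.
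\end{proof}

\begin{lem}\label{theta}
Assume that $\Phi$ is punctual over $X$ and that $\Phi(\Lambda_X)\simeq\Lambda_Y$. Then for every subvariety $Z\subset X$, the functor $\Phi$ induces an isomorphism $\theta:H^1(Z)\to H^1(hZ)$, and these isomorphisms are compatible with restriction.
\end{lem}

\begin{proof}
For an open set $j:V\hookrightarrow X$ with closed complement $i$, the triangle $j_!j^*A\to A\to i_*i^*A$ is the unique one whose outer terms have their nonzero stalks in $V$ and in $X-V$ respectively. It is therefore preserved by $\Phi$. It follows that $\Phi(\Lambda_Z)\simeq\Lambda_{hZ}$, by an isomorphism which is unique up to a scalar. This defines $\theta$ on $H^1(Z)=\Hom(\Lambda_Z,\Lambda_Z[1])$, independently of the scalar.

If $Z'\subset Z$ is open, then $\Hom(\Lambda_{Z'},\Lambda_Z)$ is spanned by one map $u$, and by adjunction $a|_{Z'}$ is the unique class $b$ with $u[1]\circ b=a\circ u$. If $Z'\subset Z$ is a closed subvariety, then $\Hom(\Lambda_Z,\Lambda_{Z'})$ is spanned by one map $v$, and $a|_{Z'}$ is the unique $b$ with $b\circ v=v[1]\circ a$. Both descriptions are preserved by $\Phi$.
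\end{proof}

\section{The case of stacks}

Beilinson's theorem fails for stacks \cite[1.1]{LO}. We get around this by working at the generic point, and we return to the whole stack by intermediate extension.

\begin{lem}\label{gerbe}
Let $\X$ be an integral stack of finite type over $k$ with connected generic stabilizer. Every sufficiently small dense open $\mc U\subset\X$ is a gerbe $\pi:\mc U\to U$ over a smooth variety, and $\pi^*[d_\pi]:\Perv(U)\to\Perv(\mc U)$ is an equivalence, where $d_\pi$ is the relative dimension.
\end{lem}

\begin{proof}
The first assertion follows from \cite[11.5]{LMB}. The geometric generic fiber of $\pi$ is $BG$ for a connected group scheme $G$, and $BG_{\mathrm{red}}\to BG$ is a finite radicial surjection. After shrinking $U$, this spreads out as follows. There are a finite \'etale cover $U''\to U$, a finite radicial surjection $U'\to U''$, a smooth group scheme $H/U'$ with connected fibers, and a finite radicial surjection $BH\to\mc U\times_UU'$.

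Perverse sheaves satisfy \'etale descent \cite[7.1]{LO} and are invariant under finite radicial surjections. So it suffices to treat $\pi:BH\to U'$. Its tautological section $s$ is smooth and surjective with geometrically connected fibers. Hence $s^*[\dim H]$ is fully faithful on perverse sheaves, by \cite[4.2.5]{BBD} and descent. Since $s^*\pi^*=\mathrm{id}$, both functors are equivalences.
\end{proof}

In this situation $|\mc U|=|U|$, the function field of $\X$ is that of $U$, and $\mc U$ is smooth over $k$. For an invertible function $f$ on a stack we denote by $E_f$ the extension of $\Lambda$ by $\Lambda$ with class $\kappa(f)$. The next lemma detects units by the length of a perverse sheaf.

\begin{lem}\label{length}
Let $\mc V$ be a normal irreducible stack of dimension $d$, let $j:\mc U\hookrightarrow\mc V$ be a smooth dense open substack, and let $f$ be an invertible function on $\mc U$.

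\noindent{\rm (i)} If $f$ extends to an invertible function on $\mc V$, then $j_{!*}(L\otimes E_f[d])$ has length two for every lisse sheaf $L$ of rank one on $\mc U$.

\noindent{\rm (ii)} If $j_{!*}(E_f[d])$ has length two, then $f$ extends to an invertible function on $\mc V$.
\end{lem}

\begin{proof}
(i) The sheaf $E_f$ is lisse on $\mc V$, so $j_{!*}(L[d])\otimes E_f$ is an extension of the simple object $j_{!*}(L[d])$ by itself. It has no nonzero subobject or quotient supported outside $\mc U$. By \cite[1.4.25]{BBD} it is the intermediate extension of its restriction.

(ii) The two constituents are necessarily copies of $j_{!*}(\Lambda[d])$. Pull back to a smooth chart $T\to\mc V$. Let $D$ be a prime divisor of the normal scheme $T$, with inertia group $I$. For $M$ lisse, the stalk of $j_{!*}(M[\dim T])$ at the generic point of $D$ is $M^I[\dim T]$ \cite[2.1.11]{BBD}. Comparing stalks gives $\dim E_f^I=2$, which means that $v_D(f)=0$. This holds for all $D$, so $f$ is invertible on $T$.
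\end{proof}

\begin{proof}[Proof of \ref{stacks}]
Every closed subset of $|\X|$ or $|\Y|$ is the support of a perverse sheaf. So $\Phi$ induces an isomorphism between the lattices of closed subsets, and hence a homeomorphism $h:|\X|\to|\Y|$ with $\supp\Phi(P)=h(\supp P)$. For $\mc V\subset\X$ open, $\Perv(\mc V)$ is the quotient of $\Perv(\X)$ by the objects supported outside $\mc V$ (\cite[1.4.18]{BBD}, which applies by \cite[2.1]{LO}). Thus $\Phi$ induces equivalences $\Perv(\mc V)\to\Perv(h\mc V)$. They commute with restriction, and by \cite[1.4.25]{BBD} with intermediate extension.

Choose $\mc U$ so that \ref{gerbe} applies to both $\mc U\to U$ and $h\mc U\to V$. We obtain a homeomorphism $h:U\to V$ and an equivalence $\Perv(U)\to\Perv(V)$. It sends $\delta_x$ to $\delta_{h(x)}$, the only simple object with that support. Its extension to $\D(U)$ is therefore punctual over $U$ and preserves stalks. After shrinking $U$, it sends $\Lambda_U$ to a lisse sheaf $L$ of rank one.

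Now apply \ref{theta} and \ref{field} to $\Phi(-)\otimes L^{-1}$. We get an isomorphism $f\mapsto f'$ between the perfect closures of the function fields $K$ and $K'$ of $\X$ and $\Y$. Rescaling an extension class does not change the middle term. So $E_f$ makes sense for $f\in(K^\perf)^\times$, and by \ref{field}(ii)
$$
\Phi\big(E_f[\dim\X]\big)\simeq L\otimes E_{f'}[\dim\Y]
$$
over a dense open substack depending on $f$.

Let $\mc V\subset\X$ be a nonempty open substack, and suppose that $f'$ is invertible on $h\mc V$. By \ref{length}(i) the intermediate extension of the right side to $h\mc V$ has length two. So does the intermediate extension of $E_f[\dim\X]$ to $\mc V$. By \ref{length}(ii), $f$ is invertible on $\mc V$.

If $f'$ is merely regular on $h\mc V$, then $h\mc V$ is covered by the loci where $f'$ or $f'-1$ is invertible. It follows that $f$ is regular on $\mc V$. For the converse, apply the same argument to $\Phi^{-1}$. By the uniqueness in \ref{field}, it produces the inverse isomorphism of fields, up to a power of Frobenius. Hence $f\mapsto f'$ identifies $\Gamma(\mc V,\mc O)^\perf$ with $\Gamma(h\mc V,\mc O)^\perf$ for every $\mc V$.

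For uniqueness, note that any isomorphism of ringed spaces over $h$ takes $k$ to $k'$, because $k^\times$ is the group of infinitely $\ell$--divisible elements of $(K^\perf)^\times$. It restricts to an isomorphism $U^\perf\to V^\perf$, so it satisfies \ref{field}(i).
\end{proof}

\begin{rem}
Suppose that $\X$ and $\Y$ have good moduli spaces which are schemes. By \cite[4.16]{Alp}, such a space is obtained from $|\X|$ by identifying $k$--points whose closures meet, and its structure sheaf is the direct image of $\mc O_\X$. In the situation of \ref{stacks} the two moduli spaces therefore have isomorphic perfections.
\end{rem}

\begin{cor}\label{constructible}
Let $X/k$ and $Y/k'$ be normal varieties with $\dim X\geq2$. If their abelian categories of constructible $\Lambda$--sheaves are equivalent, then $X^\perf\simeq Y^\perf$.
\end{cor}

\begin{proof}
By the theorem of Nori \cite{Nor} and Barrett \cite{Bar}, $\D(X)$ is the bounded derived category of constructible sheaves. So the equivalence extends to $\D(X)\to\D(Y)$. The simple constructible sheaves are the skyscrapers, so the extension is punctual over $X$. Now use \ref{everywhere} and \ref{stacks}.
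\end{proof}

\section{Recognizing points}

It remains to show that under the hypotheses of \ref{main} and \ref{derived} an equivalence is automatically punctual. Fix an equivalence $\Phi:\D(X)\to\D(Y)$, put $n=\dim X$, and for $y\in Y$ put $P_y=\Phi^{-1}(\delta_y)$. Then $\Hom^*(P_y,P_y)=\Lambda$, in degree zero. In particular $P_y$ is indecomposable, so its support is connected, and if the support is a point then $P_y$ is a shifted skyscraper.

\begin{lem}\label{action}
Let $Z$ be the support of $P_y$, and let $Z^\circ$ be a smooth connected nonempty open subset of $Z$ on which $P_y$ has lisse cohomology sheaves. Let $c\in H^i(Z)$ with $i>0$. If $i=1$, or if $P_y$ is perverse, then $c|_{Z^\circ}=0$.
\end{lem}

\begin{proof}
Multiplication by $c$ is a map $P_y\to P_y[i]$, and so it is zero. Let $M$ be a nonzero cohomology sheaf of $P_y|_{Z^\circ}$. We claim that $c\otimes\mathrm{id}_M$ is zero in $H^i(Z^\circ,M\otimes M^\vee)$. If $P_y$ is perverse this is clear, since $P_y|_{Z^\circ}$ is a shift of $M$. If $i=1$, let $E$ be the extension of $\Lambda$ by $\Lambda$ with class $c$. The triangle $P_y\to P_y\otimes E\to P_y$ splits, and hence so does $0\to M\to M\otimes E\to M\to0$. This proves the claim. Taking the trace gives $\mathrm{rk}(M)\,c=0$ on $Z^\circ$.
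\end{proof}

\begin{prop}\label{albanese}
Let $\alpha:X\to G$ be a morphism to a semiabelian variety which is quasi--finite on a dense open $U\subset X$. Then $\Phi$ is punctual over $U$.
\end{prop}

\begin{proof}
A nonconstant morphism from a smooth curve $C$ to $G$ induces a nonzero map $H^1(G)\to H^1(C)$. Indeed, either the composite to the abelian quotient of $G$ is nonconstant, and the assertion follows from the theory of the Jacobian, or $C$ maps to a translate of the torus $T\subset G$. In the second case some character of $T$ gives a nonconstant function on $C$, and $H^1(G)\to H^1(T)$ is surjective.

By \ref{action}, it follows that no positive--dimensional component of $\supp P_y$ meets $U$. Since the support is connected, it is either disjoint from $U$ or a single point.
\end{proof}

\begin{proof}[Proof of \ref{derived}]
Statement (i) follows from \ref{albanese}, \ref{everywhere}, and \ref{stacks}. In (ii), $\Phi$ is punctual over a dense open $U$. By \ref{punctual} the constructible set $h(U)$ has dimension $n\geq\dim Y$, so it contains a dense open $V\subset Y$. Identify $\D(V)$ with a full subcategory of $\D(Y)$ by extension by zero, and similarly for $h^{-1}V$. By \ref{punctual}(i), $\Phi$ restricts to an equivalence $\D(h^{-1}V)\to\D(V)$ which is punctual everywhere. We conclude as in (i).
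\end{proof}

For case (b) of \ref{main}, we first show that interior cohomology is inherited by subvarieties through a very general point.

\begin{lem}\label{verygeneral}
Suppose that $X$ has interior cohomology. There are proper closed subsets $B_1,B_2,\dots$ of $X$ such that every closed subvariety contained in no $B_m$ has interior cohomology.
\end{lem}

\begin{proof}
Choose a model $X_0$ of $X$ over a countable algebraically closed subfield $k_0$, and let the $B_m$ be the proper closed subsets defined over $k_0$. Suppose that $Z$, of dimension $d$, is contained in no $B_m$ and has a dense open $Z^\circ$ for which $H^d_c(Z^\circ)\to H^d(Z^\circ)$ is zero. We may take $Z^\circ$ smooth and affine.

Spread $Z^\circ$ out to a subvariety $W\subset X_0\times T$, where $T$ is an affine variety over $k_0$ and $f:W\to T$ is smooth and affine with geometrically irreducible fibers. After shrinking $T$, the sheaves $R^if_!\Lambda$ and $R^if_*\Lambda$ are lisse and commute with all base changes \cite[1.9]{Del}. The map $R^df_!\Lambda\to R^df_*\Lambda$ is then zero. The projection $W\to X_0$ is dominant, since $Z$ lies in no $B_m$.

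We can keep these properties while reducing to $\dim T=n-d$. Indeed, if $\dim T>n-d$, the generic fiber of $W\to X_0$ is a positive--dimensional subvariety of $T_{k_0(X_0)}$. Some coordinate function of $T$ maps it dominantly to $\A^1$, and so takes a value in $k_0$ on it. We replace $T$ by a suitable component of that level set, and repeat. At the end we shrink $T$ so that it is smooth and affine.

By Artin vanishing and Poincar\'e duality, applied to $T$ and to the fibers of $f$, the Leray spectral sequences give
$$
H^n_c(W)=H^{n-d}_c(T,R^df_!\Lambda),\qquad H^n(W)=H^{n-d}(T,R^df_*\Lambda).
$$
The map $H^n_c(W)\to H^n(W)$ is induced by $R^df_!\Lambda\to R^df_*\Lambda$, so it is zero. The same then holds for every dense open subset of $W$. Some such subset is finite and flat over a dense open $X_0^\circ\subset X_0$. The trace exhibits $H^n_c(X_0^\circ)\to H^n(X_0^\circ)$ as a direct summand of a zero map, contrary to our assumption on $X$.
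\end{proof}

The union of the $B_m$ may be unavoidably dense, as for the rational curves on a K3 surface. We use constructibility on $Y$ to pass from very general points to an open set.

\begin{prop}\label{genus}
Assume {\rm (b)} of \ref{main}, and that $\Phi$ extends an equivalence $\Perv(X)\to\Perv(Y)$. Then $\Phi$ is punctual over a dense open subset of $X$.
\end{prop}

\begin{proof}
Each $P_y$ is a simple perverse sheaf, so its support $Z$ is irreducible, say of dimension $d$. Since $Z$ is proper, the map $H^d_c(Z^\circ)\to H^d(Z^\circ)$ factors through $H^d(Z)$. If $d>0$, then by \ref{action} the variety $Z$ does not have interior cohomology. By \ref{verygeneral} we conclude:
\begin{equation}\label{dichotomy}
\text{each $P_y$ is a skyscraper or is supported in some $B_m$.}
\end{equation}
Every point of $X$ lies in the support of some $P_y$. So each of the uncountably many points outside $\bigcup B_m$ is the support of some $P_y$, and $k'$ is uncountable.

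Suppose that the proposition is false. Then the supports of those $P_y$ which are not skyscrapers have dense union. A dense subset of a variety has a countable dense subset, so this is already true for $y$ in a countable set $T$, with no $P_y$ $(y\in T)$ a skyscraper. Let $W\subset Y$ be minimal among the closed subsets for which the supports of the $P_y$ with $y\in W\cap T$ have dense union. By minimality $W$ is irreducible, and for every dense open $U\subset X$ the set
\begin{equation}\label{denseset}
\{y\in W\cap T: P_y|_U\neq0\}
\end{equation}
is dense in $W$.

Choose a dense affine open $X'\subset X$ and a finite surjection $\nu:X'\to\A^n$, and put $U_m=X'-B_m$. Given affine subspaces $H_1\supset\dots\supset H_n$ of $\A^n$, with $H_e$ of codimension $e$, put
$$
A_m=\bigoplus_{e=1}^n\Lambda_{U_m\cap\nu^{-1}(H_e)}\in\D(X).
$$
Let $y\in T$, and suppose that the support $Z$ of $P_y$ has dimension $e$ and meets $U_m$. For a general flag, $Z\cap U_m\cap\nu^{-1}(H_e)$ is finite and nonempty, and it lies in the locus where $Z$ is smooth and $P_y$ is a shifted lisse sheaf. The $e$--th summand of $\Hom^*(A_m,P_y)$ is then the sum of the costalks of $P_y$ at these points, and it is nonzero.

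There are only countably many pairs $(y,m)$. Since $k$ is uncountable, we can choose $n+1$ flags, each general for all these pairs, whose hyperplanes $H_1$ have empty intersection. For each of these flags and each $m$, the constructible set $s(\Phi A_m)$ contains the set \eqref{denseset} for $U=U_m$. It therefore contains a dense open subset of $W$.

Since $k'$ is uncountable, some point $y\in W$ lies in all these open subsets. For this $y$ we have $\Hom^*(A_m,P_y)\neq0$ for all $m$ and all $n+1$ flags. In particular $P_y$ is supported in no $B_m$, so by \eqref{dichotomy} it is a skyscraper $\delta_x$. But then $x\in X'$ and $\nu(x)$ lies on all $n+1$ hyperplanes, a contradiction.
\end{proof}

\begin{proof}[Proof of \ref{main}]
Extend $\Phi$ to the derived categories. By \ref{albanese} or \ref{genus}, it is punctual over a dense open $U\subset X$. We show that it is punctual over $X$.

Let $x\in X$. Choose a smooth affine curve $C\subset U$ with $x\in\overline C-C$. The object $\Lambda_C[1]$ is perverse, and it contains $\delta_x$ because the costalk of $\Lambda_C$ at $x$ is nonzero in degree $1$. By \ref{punctual}, the support of $\Phi(\Lambda_C[1])$ is the closure of the curve $hC$. Its simple subobject $\Phi(\delta_x)$ has no nonzero stalk on $hC$, since $x\notin C$. So $\Phi(\delta_x)$ has finite support, and is a skyscraper.

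Every $P_y$ has a nonzero stalk at some $x$. Then $\Hom^*(\delta_y,\Phi\delta_x)\neq0$, so $\Phi(\delta_x)\simeq\delta_y$ and $P_y\simeq\delta_x$. Thus $\Phi$ is punctual over $X$. By \ref{everywhere} it preserves supports, and the theorem follows from \ref{stacks}.
\end{proof}

\end{document}
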